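\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1.05in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\OK}{\mathcal O_K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\LU}{\Lambda_{\mathrm U}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\SL}{SL}

\title[Injectivity of the unitary Kudla--Millson lift]
{An elementary proof of the injectivity of the unitary Kudla--Millson lift}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11F27; Secondary 11F30, 11F55}
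\keywords{Kudla--Millson lift, ball quotients, Fourier--Jacobi expansion, theta series}

\begin{document}
\begin{abstract}
We give a short proof of Yao's theorem on the kernel of the Kudla--Millson lift for $\mathrm U(n,1)$.
We read off Fourier coefficients of a cusp form from the zeroth Fourier--Jacobi coefficient of its lift at varying cusps, and we use the operator $U_p$ to show that these coefficients determine the form.
No cycle integrals, Siegel--Weil formula or Dirichlet series are needed.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Kudla and Millson \cite{KM86,KM90} attached to a quadratic or Hermitian lattice a theta series with values in closed differential forms.
Pairing it with cusp forms defines the Kudla--Millson lift, whose injectivity is the main step in converse theorems for Borcherds products \cite{Bru02,Bru14}.
For ball quotients, Yao \cite{Yao26} recently determined the kernel of the lift under a splitting hypothesis.
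This gave a converse theorem for unitary Borcherds products and the rank of the Heegner part of the Picard group.
In this paper, we prove Yao's theorem on the kernel, in the same generality, by elementary means.

\subsection{Main result}
Let $K$ be an imaginary quadratic field with unit group $\mathcal U=\OK^\times$, and let $\delta_K\in\OK$ be a square root of its discriminant.
Let $L$ be an even $\OK$-lattice in a Hermitian space $(V,h)$ over $K$ of signature $(n,1)$.
Write $A_L$ for its discriminant group, $\rho_L$ for its Weil representation, and $\mathcal D_V$ for the ball of negative lines in $V\otimes_K\CC$.
For a subgroup $\Gamma$ of finite index in the discriminant kernel of $\mathrm U(L)$, put $X_\Gamma=\Gamma\backslash\mathcal D_V$.
The Kudla--Millson lift is a conjugate linear map
$$
\LU:S_{n+1,\rho_L}\longrightarrow\mathcal Z^{1,1}(X_\Gamma)
$$
from cusp forms to closed $(1,1)$-forms.
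The group $\mathcal U$ acts on $S_{n+1,\rho_L}$ through $A_L$, and averaging over it defines a projection $P_{\mathcal U}$ onto $S_{n+1,\rho_L}^{\mathcal U}$.

In the terminology of \cite{Yao26}, $L$ \emph{splits an orthogonal dual hyperbolic plane over $\OK$} if
\begin{equation}\label{eq:split}
L=L_0\perp(\OK f\oplus\OK f'),\qquad h(f,f)=h(f',f')=0,\qquad h(f,f')=\delta_K^{-1}.
\end{equation}

\begin{theorem}[{\cite[Theorem 1.1]{Yao26}}]\label{thm:main}
If $n>2$ and $L$ has a splitting \eqref{eq:split}, then
$$\ker(\LU)=\ker(P_{\mathcal U}).$$
Hence $\LU$ is injective on $S_{n+1,\rho_L}$ exactly when $P_{\mathcal U}$ is the identity.
\end{theorem}

\subsection{Methods of proof}
In the orthogonal case, injectivity has been proved by Fourier expansions \cite{Bru02,Bru14,Zuf22,MZ23,LZZ26}, by the Rallis inner product formula \cite{BFu10,Ste23}, and by cycle integrals \cite{Met25}.

The proof in \cite{Yao26}, which is the only proof of Theorem \ref{thm:main} known to us, adapts the last method.
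It integrates the lift over noncompact special divisors using the unitary Siegel--Weil formula, with strong approximation to pass from the adelic quotient to one component.
The Rankin--Selberg method turns the integrals into special values of Dirichlet series.
Individual Fourier coefficients are then extracted from these infinite sums by constructing a cycle for each ideal of $\OK$, applying M\"obius inversion, and taking a limit.
Yao also reports unsuccessful attempts to use Fourier--Jacobi expansions instead.

We show that the zeroth Fourier--Jacobi coefficient is enough, provided that the cusp is allowed to vary.
Let $g$ be a $\mathcal U$-invariant cusp form with coefficients $b_g(m,\mu)$ and with $\LU(g)=0$.
Put $Q(x)=h(x,x)$.
The proof has three steps.
\begin{enumerate}
\item One Poisson summation and one unfolding give finite triangular relations among the coefficients. They show that $b_g(Q(x),x+L)=0$ whenever $x\in L^\vee$ is orthogonal to an isotropic line $K\ell$ with $K\ell\cap L^\vee\subseteq L$.
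\item The line $Kf$ only gives the indices represented by the definite lattice $L_0^\vee$. From rational points on spheres we write down further lines. They give all indices that $L_0^\vee$ represents modulo a fixed integer $D$.
\item Entire congruence classes of indices may still be missing. However, by the second step, the pointwise inner product of any theta series of $L_0$ with $g$ is killed by $U_D$. This operator is injective on functions of level one, and it follows that $g=0$.
\end{enumerate}
Beyond the definition of the lift, we quote only the transformation law of positive definite theta series and the theorem that a positive definite rational quadratic form in at least four variables represents all positive rationals, together with its $p$-adic counterpart.
No result of \cite{Yao26} is used.

The computation in the first step is Borcherds's unfolding \cite[Sections 5 and 7]{Bor98}.
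It corresponds to the terms of rank at most one in the Fourier--Jacobi expansions of singular theta lifts by Kudla \cite{Kud14} and Hofmann \cite{Hof22}.
Solving the resulting relations by induction is familiar from \cite{Bru02,Zuf22,LZZ26}.
Information from all cusps was combined by Bruinier--Freitag \cite{BFr01} and M\"uller \cite{Mul24}, who apply the basis problem to orthogonal lattices splitting two hyperbolic planes.
The idea of using modularity to reach coefficients that an expansion misses appears in \cite{Bru14}, where it is carried out by newform theory.
Our lemma on $U_p$ is the trace argument of Atkin--Lehner \cite{AL70}; its use here was suggested by the fact that Iwahori-fixed vectors inject into the Jacquet module \cite{Bo76}.
What we add is the construction of the second step and its combination with this lemma.

\medskip
\noindent\textbf{Outline.}
Section \ref{sec:background} fixes notation and recalls the lift.
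Sections \ref{sec:cusp}, \ref{sec:construction} and \ref{sec:injectivity} carry out the three steps.
We assume $n>2$ and \eqref{eq:split} throughout.

\section{Theta series and the Kudla--Millson lift}\label{sec:background}

\subsection{Hermitian lattices}
Fix an embedding $K\subset\CC$ and write $\OK=\Z[\zeta_K]$ with $\zeta_K-\overline{\zeta_K}=\delta_K$.
For $a\in\CC$, put $\Tr(a)=a+\overline a$, $N(a)=a\overline a$ and $e(a)=\exp(2\pi ia)$.
Then $\Tr(\zeta_K/\delta_K)=1$.
The dual of a fractional ideal $J$ for the pairing $\Tr(a\overline c)$ is $J^*=\delta_K^{-1}\overline J^{-1}$.

We take $h$ linear in its first argument and put $B=\Tr\circ h$.
Evenness means that $Q(L)\subseteq\Z$.
The dual $L^\vee$ is taken with respect to $B$, so $h(L,L^\vee)\subseteq\delta_K^{-1}\OK$, and $A_L=L^\vee/L$.

Suppose that $L=M\perp H$, where the Hermitian lattice $H$ has signature $(1,1)$ and is unimodular for $B$; an example is \eqref{eq:split}.
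Then $M$ is positive definite of rank $2n-2$ over $\Z$, and $L^\vee=M^\vee\perp H$.
We identify $M^\vee/M$ with $A_L$, which identifies the Weil representations of $M$ and $L$.

\subsection{Vector-valued modular forms}
Let $\langle\cdot,\cdot\rangle$ be the inner product on $\CC[A_L]$, linear in the first argument, for which the standard basis $(\mathbf e_\mu)$ is orthonormal.
The unitary representation $\rho_L$ of $\SL_2(\Z)$ is given on $T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $S=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ by
$$
\rho_L(T)\mathbf e_\mu=e(Q(\mu))\mathbf e_\mu,\qquad
\rho_L(S)\mathbf e_\mu=\frac{i^{1-n}}{\sqrt{|A_L|}}\sum_{\nu\in A_L}e(-B(\mu,\nu))\mathbf e_\nu .
$$
Write $\tau=u+iv\in\mathbb H$.
For $\gamma$ with lower row $(c,d)$, put $(F|_{k,\rho_L}\gamma)(\tau)=(c\tau+d)^{-k}\rho_L(\gamma)^{-1}F(\gamma\tau)$, and define $F|_k\gamma$ for scalar functions by omitting $\rho_L$.
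A cusp form $g\in S_{n+1,\rho_L}$ has an expansion
$$
g(\tau)=\sum_{\mu\in A_L}\ \sum_{m\in Q(\mu)+\Z}b_g(m,\mu)e(m\tau)\mathbf e_\mu
$$
with $b_g(m,\mu)=0$ for $m\leq0$, and $v^{(n+1)/2}\lVert g(\tau)\rVert$ is bounded on $\mathbb H$.
For $x\in L^\vee$, we abbreviate
$$b_g(x)=b_g(Q(x),x+L).$$
A unit $\beta\in\mathcal U$ acts by $\mathbf e_\mu\mapsto\mathbf e_{\beta\mu}$.
This action is unitary and commutes with $\rho_L$.

Let $L=M\perp H$ be as above, and let $P$ be a homogeneous harmonic polynomial on the Euclidean space $M\otimes_\Z\RR$.
For $r,s\in M\otimes_\Z\RR$, set
$$
\theta_{M,P}(\tau;r,s)=\sum_{\lambda\in M^\vee}P(\lambda+r)\,e\bigl(\tau Q(\lambda+r)+B(\lambda+r/2,s)\bigr)\,\mathbf e_{\lambda+L}.
$$
The theta transformation law \cite[Theorem 4.1]{Bor98}, in which the pair $(\alpha,\beta)$ is our $(-s,r)$, states that
\begin{equation}\label{eq:thetaLaw}
\theta_{M,P}(\,\cdot\,;r,s)\big|_{n-1+\deg P,\,\rho_L}\gamma=\theta_{M,P}(\,\cdot\,;ar+cs,br+ds),
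\qquad \gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL_2(\Z).
\end{equation}

\subsection{The Kudla--Millson lift}
A \emph{frame} is an orthogonal basis $\epsilon_1,\ldots,\epsilon_{n+1}$ of $V\otimes_K\CC$ with $Q(\epsilon_j)=1$ for $j\leq n$ and $Q(\epsilon_{n+1})=-1$.
It determines a point $z=\CC\epsilon_{n+1}$ of $\mathcal D_V$ and a basis $\omega_1,\ldots,\omega_n$ of the holomorphic cotangent space at $z$.
Put $x_j=h(x,\epsilon_j)$.
In any frame, the Kudla--Millson theta series is
\begin{equation}\label{eq:kernel}
\Theta^{\mathrm{KM}}_L(\tau,z)=\sum_{x\in L^\vee}\ \sum_{j,k=1}^n\Bigl(2v\,\overline{x_j}x_k-\frac{\delta_{jk}}{2\pi}\Bigr)
e(\tau Q(x))\exp\bigl(-4\pi v|x_{n+1}|^2\bigr)\,\omega_j\wedge\overline{\omega_k}\ \mathbf e_{x+L}.
\end{equation}
This comes from the Schwartz form of \cite[Section 3.2]{FH21} evaluated at $\sqrt{2v}\,x$, which is the normalization of \cite{Yao26}.
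It has weight $n+1$ and type $\rho_L$ in $\tau$.
With $\mathcal F$ the standard fundamental domain of $\SL_2(\Z)$, the lift is
$$
\LU(g)(z)=\bigl(\Theta^{\mathrm{KM}}_L(\,\cdot\,,z),g\bigr)_{\mathrm{Pet}},\qquad
(F,g)_{\mathrm{Pet}}=\int_{\mathcal F}\langle F(\tau),g(\tau)\rangle\,v^{n-1}\,du\,dv .
$$
We regard it as an invariant form on $\mathcal D_V$, so $\Gamma$ plays no further role.
The coefficient of $\mathbf e_{x+L}$ in the $x$-term of \eqref{eq:kernel} does not change when $x$ is multiplied by a unit.
Thus $\Theta^{\mathrm{KM}}_L$ is $\mathcal U$-invariant, and
\begin{equation}\label{eq:units}
\LU=\LU\circ P_{\mathcal U}.
\end{equation}

\section{The lift at a unimodular cusp}\label{sec:cusp}

\begin{definition}
A \emph{unimodular cusp} is an isotropic line $K\ell\subset V$ such that $K\ell\cap L^\vee\subseteq L$.
\end{definition}

\begin{proposition}\label{prop:cusp}
Let $g\in S_{n+1,\rho_L}^{\mathcal U}$ satisfy $\LU(g)=0$.
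If $x\in L^\vee$ is orthogonal to a unimodular cusp, then $b_g(x)=0$.
\end{proposition}

Fix a unimodular cusp $K\ell$ and let $J$ be the fractional ideal $h(L,\ell)$.

\begin{lemma}\label{lem:splitting}
There is an isotropic $\ell'\in V$ with $h(\ell',\ell)=1$ such that $L=M\perp(J^*\ell\oplus J\ell')$ for some Hermitian lattice $M$.
\end{lemma}

\begin{proof}
By the definition of $J$, we have $J^*\ell=K\ell\cap L^\vee\subseteq L$.
As $J$ is projective, the map $h(\cdot,\ell):L\to J$ has an $\OK$-linear section $c\mapsto c\ell''$, where $\ell''\in V$ and $h(\ell'',\ell)=1$.
The vector
$$\ell'=\ell''-Q(\ell'')\zeta_K\delta_K^{-1}\ell$$
is isotropic.
Since $L$ is even and the norms of the elements of $J$ generate $J\overline J$, we have $Q(\ell'')J\overline J\subseteq\OK$.
Hence $J\ell'\subseteq J\ell''+J^*\ell\subseteq L$.
The sublattice $J^*\ell\oplus J\ell'$ is unimodular for $B$, so it is an orthogonal summand.
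\end{proof}

\begin{lemma}\label{lem:relations}
If $\LU(g)=0$, then for each nonzero $\xi$ in the lattice $\overline JM^\vee$ the finite sum
$$
\sigma_g(\xi)=\sum_{\substack{\alpha\in\overline J,\ \lambda\in M^\vee\\ \alpha\lambda=\xi}}N(\alpha)^{n-1}\,b_g(\lambda)
$$
is zero.
\end{lemma}

\begin{proof}
The complex space $W=M\otimes_\Z\RR$ has dimension $n-1\geq2$.
Choose $h$-orthonormal vectors $\eta_1,\eta_2\in W$ and put $P(y)=h(y,\eta_1)\overline{h(y,\eta_2)}$.
This polynomial is harmonic of degree two, so $\theta=\theta_{M,P}$ satisfies \eqref{eq:thetaLaw} in weight $n+1$.

For $w\in W$ and $t\in\RR$, the three vectors
$$
\epsilon_j=\eta_j+h(\eta_j,w)\ell\quad(j=1,2),\qquad
\epsilon_{n+1}=\frac1{\sqrt2}\Bigl(\ell'-w-\bigl(1+\tfrac12Q(w)+it\bigr)\ell\Bigr)
$$
are orthogonal of norms $1,1,-1$, so they extend to a frame.
Let $\vartheta(\tau;w,t)$ be the coefficient of $\omega_2\wedge\overline{\omega_1}$ in \eqref{eq:kernel} for this frame.
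By hypothesis,
\begin{equation}\label{eq:vanishing}
\bigl(\vartheta(\,\cdot\,;w,t),g\bigr)_{\mathrm{Pet}}=0\qquad\text{for all $w$ and $t$.}
\end{equation}

Write $x\in L^\vee$ as $\lambda+a\ell+c\ell'$ with $\lambda\in M^\vee$, $a\in J^*$ and $c\in J$, and put $a_0=h(\lambda,w)+c(\frac12Q(w)-it)$.
Then
$$
x_1\overline{x_2}=P(\lambda+cw),\qquad
\sqrt2\,x_{n+1}=a-a_0-c,\qquad
Q(x)=Q(\lambda+cw)+\Tr\bigl((a-a_0)\overline c\bigr).
$$
So the $x$-term of $\vartheta$ is $P(\lambda+cw)\,e(\tau Q(\lambda+cw))\,\phi_c(a-a_0)\,\mathbf e_{\lambda+L}$, where
$$
\phi_c(a)=2v\,e\bigl(u\Tr(a\overline c)\bigr)\exp\bigl(-2\pi v(|a|^2+|c|^2)\bigr).
$$
For Lebesgue measure on $\CC$, this Gaussian has Fourier transform
$$
\widehat\phi_c(d)=\int_\CC\phi_c(a)\,e\bigl(\Tr(a\overline d)\bigr)\,da=\exp\Bigl(-\frac{2\pi}v\bigl(|cu+d|^2+|cv|^2\bigr)\Bigr).
$$
Poisson summation gives $\sum_{a\in J^*}\phi_c(a-a_0)=C\sum_{d\in J}\widehat\phi_c(d)\,e(\Tr(a_0\overline d))$, where $C^{-1}$ is the area of $\CC/J^*$.
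Since $\Tr(a_0\overline d)=B(\lambda+cw/2,dw)+2t\operatorname{Im}(c\overline d)$, we obtain
\begin{equation}\label{eq:FJ}
\vartheta(\tau;w,t)=C\sum_{c,d\in J}\widehat\phi_c(d)\,\theta(\tau;cw,dw)\,e\bigl(2t\operatorname{Im}(c\overline d)\bigr).
\end{equation}

This function is periodic in $t$, and its mean value consists of the terms with $c\overline d\in\RR$.
Every nonzero such pair is $(c,d)=\alpha(c_0,d_0)$ with $0\neq\alpha\in J$ and coprime $c_0,d_0\in\Z$, uniquely up to a common sign.
In that case $\widehat\phi_c(d)=\exp(-2\pi N(\alpha)|c_0\tau+d_0|^2/v)$.
Put $\Gamma_\infty=\{\pm T^j:j\in\Z\}$.
By \eqref{eq:thetaLaw}, the mean value of $C^{-1}\vartheta$ is therefore
$$
\theta(\,\cdot\,;0,0)+\sum_{\gamma\in\Gamma_\infty\backslash\SL_2(\Z)}\Psi_w\big|_{n+1,\rho_L}\gamma,
\qquad
\Psi_w(\tau)=\sum_{0\neq\alpha\in J}\exp\bigl(-2\pi N(\alpha)/v\bigr)\,\theta(\tau;0,\alpha w).
$$
By \eqref{eq:kernel}, we have $\vartheta=O(v)$ on $\mathcal F$, locally uniformly in $t$, so we may average \eqref{eq:vanishing} over $t$ under the integral.
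Unfolding then gives
\begin{align*}
-\bigl(\theta(\,\cdot\,;0,0),g\bigr)_{\mathrm{Pet}}
&=\int_0^\infty\!\!\int_0^1\langle\Psi_w(\tau),g(\tau)\rangle\,v^{n-1}\,du\,dv\\
&=\sum_{\substack{0\neq\alpha\in J\\0\neq\lambda\in M^\vee}}P(\lambda)\,\overline{b_g(\lambda)}\,e\bigl(B(\overline\alpha\lambda,w)\bigr)
\int_0^\infty e^{-2\pi N(\alpha)/v-4\pi Q(\lambda)v}\,v^{n-1}\,dv\\
&=\sum_{0\neq\xi\in\overline JM^\vee}P(\xi)\,\overline{\sigma_g(\xi)}\,e\bigl(B(\xi,w)\bigr)\int_0^\infty e^{-2\pi/v-4\pi Q(\xi)v}\,v^{n-1}\,dv .
\end{align*}
In the last line we replaced $v$ by $N(\alpha)v$ and used $P(\overline\alpha\lambda)=N(\alpha)P(\lambda)$.

All of this converges absolutely, uniformly in $w$.
Indeed, $\sum_{\alpha\neq0}e^{-2\pi N(\alpha)/v}$ decays exponentially as $v\to0$, and $\sum_\lambda|P(\lambda)|e^{-2\pi Q(\lambda)v}$ decays exponentially as $v\to\infty$ because $P(0)=0$.
Both sums, and also $\lVert g\rVert$, are bounded by a constant times a power of $v+v^{-1}$.

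The last line is thus a Fourier series in $w$ whose sum is constant.
The integrals in it are positive, so $P(\xi)\overline{\sigma_g(\xi)}=0$ for all $\xi\neq0$.
For a given $\xi$, we can choose $\eta_1,\eta_2$ with $\xi\in\RR(\eta_1+\eta_2)$, and then $P(\xi)\neq0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cusp}]
A vector of $L^\vee$ orthogonal to $\ell$ has the form $x=\lambda+a\ell$ with $\lambda\in M^\vee$ and $a\in J^*$, and $b_g(x)=b_g(\lambda)$.
So it is enough to show that $b_g$ vanishes on $M^\vee$.

Order the group $K^\times/\mathcal U$ by the norm, and break ties lexicographically by the valuations at the prime ideals, taken in some fixed sequence.
This total order is compatible with multiplication.
A fractional ideal has finitely many elements of bounded norm, so each nonempty set of its nonzero elements has a least member modulo $\mathcal U$.
Let $\alpha_0$ be least in $\overline J\setminus\{0\}$.

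Suppose that $b_g(\lambda)\neq0$ for some $\lambda\in M^\vee$, so that $\lambda\neq0$.
After rescaling $\lambda$, we may assume that $1$ is least among the $\beta\in K^\times$ with $\beta\lambda\in M^\vee$ and $b_g(\beta\lambda)\neq0$.
A nonzero term of $\sigma_g(\alpha_0\lambda)$ comes from a pair $(\alpha,\beta\lambda)$ with $\alpha\beta=\alpha_0$, $\alpha\succeq\alpha_0$ and $\beta\succeq1$.
This forces $\beta\in\mathcal U$.
As $g$ is $\mathcal U$-invariant,
$$
\sigma_g(\alpha_0\lambda)=|\mathcal U|\,N(\alpha_0)^{n-1}\,b_g(\lambda)\neq0,
$$
contrary to Lemma \ref{lem:relations}.
\end{proof}

\section{Construction of unimodular cusps}\label{sec:construction}

We return to the splitting \eqref{eq:split} and put $V_0=L_0\otimes_\Z\Q$ and $L_{0,p}=L_0\otimes_\Z\Z_p$.

\begin{proposition}\label{prop:construction}
There is an integer $D\geq1$ with the following property.
For every $\lambda\in L_0^\vee$ and every positive $m\in Q(\lambda)+D\Z$, some $x\in\lambda+L$ with $Q(x)=m$ is orthogonal to a unimodular cusp.
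\end{proposition}

The space $V_0$ is positive definite of dimension $2n-2\geq4$ over $\Q$.
Hence $V_0\otimes\Q_p$ represents every element of $\Q_p^\times$, and by the Hasse--Minkowski theorem $V_0$ represents every positive rational number \cite[Chapter IV, \S\S2.2 and 3.2]{Ser73}.

\begin{lemma}\label{lem:sphere}
There is an integer $D\geq1$ such that, for every $\lambda\in L_0^\vee$ and every positive $m\in Q(\lambda)+D\Z$, one can find $y\in V_0$ and an integer $d\geq1$ prime to $|A_L|$ with
$$Q(y)=m,\qquad d(\lambda-y)\in L_0.$$
\end{lemma}

\begin{proof}
Let $p$ run over the primes dividing $|A_L|$.
We first check that the compact set $Q(\lambda+L_{0,p})\subset\Q_p$ is open.
It is a neighborhood of $Q(x)$ for every nonzero $x\in\lambda+L_{0,p}$, because $Q$ is a submersion at $x$.
If the coset contains $0$, choose in it one vector with value in each of the finitely many square classes of $\Q_p^\times$.
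The $\Z_p$-multiples of these vectors represent a neighborhood of $0$.

A compact open subset of $\Q_p$ is stable under translation by $p^j\Z_p$ for large $j$.
There are finitely many primes $p$ and cosets $\lambda+L_0$, so we can choose $D$ such that every set $Q(\lambda+L_{0,p})$ is stable under translation by $D\Z_p$.

Given $\lambda$ and $m$, we now have $y_p\in\lambda+L_{0,p}$ with $Q(y_p)=m$ for each $p$, and also $y_0\in V_0$ with $Q(y_0)=m$.
We conclude by the usual weak approximation argument.
Write $s_a$ for the reflection in an anisotropic vector $a$.
Since $Q(y_0+y_p)+Q(y_0-y_p)=4m\neq0$, either $s_{y_0+y_p}s_{y_0}$ or $s_{y_0-y_p}s_a$, with $0\neq a\in V_0$ orthogonal to $y_0$, is defined and carries $y_0$ to $y_p$.
Approximate the two reflecting vectors, for all $p$ at once, by two vectors of $V_0$.
The product of their reflections carries $y_0$ to a vector $y\in V_0$ of norm $m$ that lies in every open set $\lambda+L_{0,p}$.
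The order $d$ of $\lambda-y$ in $V_0/L_0$ is then prime to $|A_L|$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:construction}]
Take $D$, $y$ and $d$ from Lemma \ref{lem:sphere}, and set
\begin{align*}
x&=\lambda+af+f', & a&=(m-Q(\lambda))\,\zeta_K,\\
\ell&=\lambda-y+cf+f', & c&=\overline a-\delta_K\,h(\lambda-y,\lambda).
\end{align*}
Then $x\in\lambda+L$ and
$$
Q(x)=Q(\lambda)+\Tr(a/\delta_K)=m,\qquad
h(\ell,x)=h(\lambda-y,\lambda)+(c-\overline a)/\delta_K=0 .
$$
The vector $x-\ell=y+(a-c)f$ has norm $Q(y)=m$.
By orthogonality its norm is also $m+Q(\ell)$, so $\ell$ is isotropic.

Since $d(\lambda-y)\in L_0$ and $h(L_0,\lambda)\subseteq\delta_K^{-1}\OK$, we have $d\ell\in L$.
Let $\alpha\in K$ satisfy $\alpha\ell\in L^\vee$.
The $f'$-coordinate shows that $\alpha\in\OK$, so the class of $\alpha\ell$ in $A_L$ is killed by $d$.
As $d$ is prime to $|A_L|$, this class is zero.
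Thus $K\ell$ is a unimodular cusp.
\end{proof}

\section{Injectivity of the Kudla--Millson lift}\label{sec:injectivity}

\subsection{The operator \texorpdfstring{$U_D$}{UD}}
For a function $F$ on $\mathbb H$ and an integer $D\geq1$, put
$$
(U_DF)(\tau)=\sum_{j=0}^{D-1}F\Bigl(\frac{\tau+j}D\Bigr).
$$
Then $U_{DD'}=U_DU_{D'}$.
The following lemma needs no holomorphy.

\begin{lemma}\label{lem:Up}
Let $k\in\Z$, and let $F:\mathbb H\to\CC$ satisfy $F|_k\gamma=F$ for all $\gamma\in\SL_2(\Z)$.
If $U_DF=0$, then $F=0$.
\end{lemma}

\begin{proof}
Let $R$ be the product of the distinct primes dividing $D$, and let $\mathcal A$ be the space of all functions invariant under $\Gamma_0(R)$ in weight $k$.
It suffices to show that $U_p$ maps $\mathcal A$ injectively to itself for each prime $p\mid R$.

For $F\in\mathcal A$, the function $G(\tau)=F(\tau/p)$ is invariant under the group $\Delta$ of matrices in $\Gamma_0(R/p)$ with upper right entry divisible by $p$.
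Since $p\nmid R/p$, the upper row identifies $\Delta\backslash\Gamma_0(R/p)$ with $\mathbb P^1(\mathbb F_p)$.
The matrices $T^j$ represent the points $(1:j)$; let $\gamma_0$ represent $(0:1)$.
We have
$$U_pF=\sum_{j=0}^{p-1}G|_kT^j.$$
The group $\Gamma_0(R)$ fixes $(0:1)$ and permutes the other points, so $U_pF\in\mathcal A$.

If $U_pF=0$, then $G|_k\gamma_0=G|_k\gamma_0+U_pF$ is the sum over all $p+1$ cosets, and so it is invariant under $\Gamma_0(R/p)$.
As $\gamma_0$ lies in this group, $G$ is invariant as well.
Therefore $0=U_pF=pG$, and $F=0$.
\end{proof}

\subsection{The kernel of the lift}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:units}, it suffices to prove that a form $g\in S_{n+1,\rho_L}^{\mathcal U}$ with $\LU(g)=0$ is zero.
Propositions \ref{prop:cusp} and \ref{prop:construction} give an integer $D\geq1$ such that
\begin{equation}\label{eq:congruence}
b_g(m,\lambda+L)=0\qquad\text{for all $\lambda\in L_0^\vee$ and $m\in Q(\lambda)+D\Z$.}
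\end{equation}
Let $P$ be any homogeneous harmonic polynomial on $L_0\otimes_\Z\RR$, and consider
$$
F(\tau)=v^{n+1}\bigl\langle\theta_{L_0,P}(\tau;0,0),g(\tau)\bigr\rangle
=v^{n+1}\sum_{\lambda\in L_0^\vee}\ \sum_{m\in Q(\lambda)+\Z}P(\lambda)\,\overline{b_g(m,\lambda+L)}\;e(Q(\lambda)\tau)\,\overline{e(m\tau)} .
$$
By \eqref{eq:thetaLaw}, this function is invariant under $\SL_2(\Z)$ in weight $\deg P-2$.
Its $(\lambda,m)$-term depends on $u$ through $e((Q(\lambda)-m)u)$, so $U_D$ kills the term unless $D$ divides $Q(\lambda)-m$.
The remaining terms are zero by \eqref{eq:congruence}.
Hence $U_DF=0$, and Lemma \ref{lem:Up} gives $F=0$.

For a suitable integer $l\geq1$, the function $v^{-n-1}F$ is a convergent power series in $e(\tau/l)$ and its complex conjugate.
All its coefficients vanish, that is,
$$
\sum_{\substack{\lambda\in L_0^\vee\\Q(\lambda)=m'}}P(\lambda)\,\overline{b_g(m,\lambda+L)}=0
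\qquad\text{for all $m,m'>0$ with $m-m'\in\Z$.}
$$
On the sphere $Q=m'$, every polynomial agrees with a sum of homogeneous harmonic polynomials.
So the polynomials $P$ span all functions on the finite set of summation, and each $b_g(m,\lambda+L)$ in the sum is zero.
Every class in $A_L$ contains a nonzero vector of $L_0^\vee$, and therefore $g=0$.
\end{proof}

\end{document}
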